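\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Center and derivations of infinitesimal Hecke algebras]{Center and
derivations of infinitesimal Hecke algebras of $\mf{sl}_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Tikaradze and Khare
on the center and the derivations of the infinitesimal Hecke algebras
$H_z$ of $\mf{sl}_2$. Both parts are reduced to one fact: the polynomials
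in $s^2$ and the polynomials in $s^2-s$ together span all polynomials in
$s$, and have only the constants in common. The same computation shows
that for $z\neq0$ the commutator quotient of $H_z$ is free over the
center.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Infinitesimal Hecke algebras were defined by Etingof, Gan and Ginzburg
\cite{EGG}. They are PBW deformations of $\mf{U}(\g\ltimes V)$, where $V$
is a finite-dimensional representation of a reductive Lie algebra $\g$,
in which the commutator of two elements of $V$ lies in $\mf{Ug}$.

Throughout, $k$ is a field of characteristic zero, $\g=\mf{sl}_2$, and
$V=kx\oplus ky$ is the standard representation. The deformations $H_z$,
studied by Khare in \cite{Kh}, are then given by a single relation
$[x,y]=z$ with $z$ central in $\mf{Ug}$. Their center and derivations
were determined by Tikaradze and Khare \cite[Theorem 2.1]{TK}, following
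the preprint \cite{T1}. That proof constructs a central element from
recursions for the commutators of $x$ with powers of the Casimir element,
together with an anti-involution, and then finds several centralizers by
inductions on PBW monomials.

Later work on centers has mostly concerned higher rank. For $\mf{gl}_n$,
Tikaradze \cite{T2} lifts central elements by a cohomological argument,
and Ding and Tsymbaliuk \cite{DT} find the first one explicitly; they also
compute the Poisson center for $\mf{sp}_{2n}$. Losev and Tsymbaliuk
\cite{LT} identify the universal versions of these algebras with finite
$W$-algebras, whose centers are known. This explains the center in every
rank, but it rests on the structure theory of $W$-algebras. For the
derivations of $H_z$ we know of no treatment other than \cite{T1,TK}.

\subsection{Results}
We do the following, for all values of the parameter $z$ at once.

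\begin{itemize}
\item We prove that the center of $H_z$ is a polynomial algebra on an
explicit quadratic element (Theorem \ref{T}(1)).

\item We prove that all derivations are inner if $z\neq0$, and that the
Euler derivation freely generates the outer derivations over the center
if $z=0$ (Theorem \ref{T}(2)).

\item As a by-product, we show that $H_z/[H_z,H_z]$ is free of rank
$\deg z$ over the center when $z\neq 0$ (Proposition \ref{Pcomm}). This
was stated as an expectation in \cite[\S3.2]{TK}.
\end{itemize}

The method is to let a $2\times2$ matrix square root $s$ of the Casimir
element act on the column $(x,y)^T$. Moving a polynomial in the Casimir
element across this column then becomes the substitution $s\mapsto1-s$,
and the theorem comes from comparing this reflection with $s\mapsto-s$.
We assume only the PBW property of $H_z$ and textbook facts about
finite-dimensional $\mf{sl}_2$-modules. No result of \cite{TK} is used.

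Several ingredients have earlier sources. From \cite{T1,TK} we take the
plan of correcting a quadratic invariant by a polynomial in the Casimir
element, and of normalizing a derivation before applying it to
$[x,y]=z$. Lemma \ref{Linv} is classical invariant theory and overlaps
with \cite[Proposition 2.6]{TK}; filtrations like the one in its proof
appear in \cite{T3,LT}. The matrix square root is the simplest case of the
characteristic identities and vector operators of \cite{BG,Go}. Casimir
elements are obtained from difference equations in \cite{Sm,DT}. Finally,
close relatives of equation \eqref{EF} and of the operator $\pi$ of
Section \ref{S3} occur in the work of Levy \cite{Le} and Boddington
\cite{Bo} on deformations of Kleinian singularities of type $D$, which are
linked to $H_z$ in \cite{T3}.

\section{The center}

Let $e,f,h$ be the basis of $\g$ with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$.
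The center of $\mf{Ug}$ is $k[\Omega]$, where
\[ \Omega=(h-1)^2+4ef=(h+1)^2+4fe \]
(this is $\Delta+1$ in the notation of \cite{TK}). For $z\in k[\Omega]$,
the algebra $H=H_z$ is generated by $\mf{Ug}$ and $x,y$, with relations
\[ [e,x]=[f,y]=0,\quad [h,x]=[e,y]=x,\quad [f,x]=-[h,y]=y,\quad [x,y]=z. \]
The PBW property \cite{Kh,EGG} says that the ordered monomials in
$e,f,h,x,y$ form a basis of $H$. By the filtration degree of an element we
mean its degree in $x,y$. The Euler derivation $E$ of $H_0$ is zero on
$\g$ and the identity on $V$.

\begin{theorem}[Tikaradze--Khare]\label{T}\hfill
\begin{enumerate}
\item For every $z$, the center of $H_z$ is a polynomial algebra
$k[\tau]$, where $\tau$ has filtration degree $2$.
\item The space $H^1(H_z,H_z)$ of derivations modulo inner derivations
vanishes if $z\neq0$. If $z=0$, it is a free $k[\tau]$-module of rank one,
generated by $E$.
\end{enumerate}
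\end{theorem}

The first part is proved in this section, and the second in the next.

\subsection{A square root of the Casimir element}
Let $C$ be the centralizer of $\g$ in $H$; note that $\Omega$ is central
in $C$. Let $M$ be the space of columns $w=(w_1,w_2)^T$ over $H$ such that
$x\mapsto w_1$, $y\mapsto w_2$ is a map of $\g$-modules $V\to H$, for the
adjoint action on $H$. Then $M$ is a $C$-bimodule, and $w\in M$ is
determined by its first entry, since $w_2=[f,w_1]$. As
$x\otimes y-y\otimes x$ is invariant, we have a pairing
\[ M\times M\to C,\qquad \langle u,w\rangle=u_1w_2-u_2w_1. \]
Put
\[ v=\begin{pmatrix}x\\y\end{pmatrix}\in M,\qquad
S=\begin{pmatrix}h-1&2e\\2f&-h-1\end{pmatrix}. \]
Then $\langle v,v\rangle=z$, and
\begin{equation}\label{ES}
S^2=\Omega\Id,\qquad [\Omega,v]=(2S-1)v.
\end{equation}
Indeed, the diagonal entries of $S^2$ are the two expressions for
$\Omega$, and the others vanish because $(h-1)e=e(h+1)$ and
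$f(h-1)=(h+1)f$. The second identity follows from $xh=(h-1)x$ and
$yh=(h+1)y$, which give
\[ [\Omega,x]=(2h-3)x+4ey,\qquad [\Omega,y]=4fx-(2h+3)y. \]
In particular $Sv\in M$, so that $C$ contains the element
\begin{equation}\label{Esigma}
\sigma:=\langle Sv,v\rangle=2(ey^2+hxy-fx^2)-(h+1)z.
\end{equation}

From now on we identify $k[\Omega]$ with the ring of even polynomials in a
variable $s$, by setting $\Omega=s^2$. For a polynomial $P(s)$ we write
\[ P\cdot v:=P(S)v,\qquad P^*(s):=P(1-s). \]
By \eqref{ES}, if $P$ is even then $P\cdot v$ is the usual product $Pv$.

\begin{lemma}\label{Lcomm}\hfill
\begin{enumerate}
\item For $p\in k[s^2]$ we have $vp=p^*\cdot v$, and so
$[p,v]=(p-p^*)\cdot v$.
\item $[\sigma,v]=-\bigl(sz-(sz)^*\bigr)\cdot v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{ES}, $v\Omega=(S^2-2S+1)v=(1-S)^2v$. Iterating,
$v\Omega^n=(1-S)^{2n}v$.

(2) The entries of $Sv$ are $x'=(h-1)x+2ey$ and $y'=2fx-(h+1)y$. The
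defining relations give
\[ [x',x]=x^2-2ez,\qquad [y',x]=2yx-xy+(h+1)z=yx+hz. \]
Since $\sigma=x'y-y'x$, we get
\begin{align*}
[\sigma,x]&=(x^2-2ez)y-x'z-(yx+hz)x\\
&=(xz+zx)-z(2ey+hx)-x'z\\
&=-zx'+(x-x')z.
\end{align*}
Thus the elements $[\sigma,v]$ and $-zSv+(1-S)vz$ of $M$ have the same
first entry, so they are equal. By (1), the latter is
$(-sz+(1-s)z^*)\cdot v$.
\end{proof}

\subsection{The centralizer of $\mf{sl}_2$}

\begin{lemma}\label{Linv}
$C$ is the polynomial algebra $k[\Omega,\sigma]$, and $M$ is a free left
$C$-module with basis $v,Sv$.
\end{lemma}

\begin{proof}
For this proof, filter $H$ by giving $e,f,h$ degree $1$ and $x,y$ degree
$N\geq1$, with $2N$ larger than the degree of $z$. The filtered pieces are
finite-dimensional $\g$-modules, and by the PBW property the associated
graded algebra is the polynomial ring $A=\Sym\g\otimes\Sym V$. Writing
$V_d$ for the simple module of highest weight $d$, the component of $A$ of
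bidegree $(n,d)$ is
\[ \Sym^n\g\otimes\Sym^dV\cong
\bigoplus_{\substack{i,j\geq0\\2i+j=n}}V_{2j}\otimes V_d. \]
By the Clebsch--Gordan rule, $V_{2j}\otimes V_d$ contains $V_0$ exactly
when $d=2j$, and $V_1$ exactly when $d=2j\pm1$, with multiplicity one.
Since $j\equiv n\pmod 2$, at most one summand qualifies. So the nonzero
bigraded components of $A^{\g}$ and $\Hom_{\g}(V,A)$ are one-dimensional.
Their bidegrees, listed without repetition, are
\[ (2i+j,\,2j),\qquad (2i+j,\,2j+1),\qquad (2i+j+1,\,2j+1)
\qquad(i,j\geq0), \]
the first family belonging to $A^{\g}$ and the other two to
$\Hom_{\g}(V,A)$.

The symbols of $\Omega,\sigma,v,Sv$ have bidegrees
$(2,0),(1,2),(0,1),(1,1)$, and $A$ is a domain. Hence the components just
listed are spanned by the symbols of
\[ \Omega^i\sigma^j,\qquad \Omega^i\sigma^jv,\qquad \Omega^i\sigma^jSv \]
respectively. By induction on the degree, the first family is a basis of
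$C$, and the other two together form a basis of $M$.
\end{proof}

\subsection{Two reflections and the center}
Call a polynomial $P$ \emph{symmetric} if $P^*=P$.

\begin{lemma}\label{Lrefl}
Let $R$ be a commutative $k$-algebra. Every element of $R[s]$ is the sum
of an even and a symmetric polynomial. A polynomial that is both even and
symmetric lies in $R$.
\end{lemma}

\begin{proof}
The symmetric polynomials form the ring $R[(2s-1)^2]=R[s^2-s]$. We have
$s^{2n}-(s^2-s)^n=ns^{2n-1}+(\text{lower terms})$. Therefore $1$ and the
polynomials $s^{2n}$, $(s^2-s)^n$ for $n\geq1$ form an $R$-basis of
$R[s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(1)]
Using Lemma \ref{Lrefl}, write
\begin{equation}\label{EF}
sz=q+F,\qquad q\in k[s^2],\quad F\in k[s^2-s],
\end{equation}
taking $q=F=0$ if $z=0$, and put $\tau:=\sigma+q\in C$. Since
$q-q^*=sz-(sz)^*$, Lemma \ref{Lcomm} gives $[\tau,v]=0$. So $\tau$ is
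central, and it has filtration degree $2$ by \eqref{Esigma}.

Let $R=k[\tau]$. As $\tau-\sigma\in k[\Omega]$, Lemma \ref{Linv} says that
$R$ is a polynomial algebra, that $C=R[s^2]$, and that $P\mapsto P\cdot v$
is a bijection $R[s]\to M$. Because $R$ is central, Lemma \ref{Lcomm}(1)
extends by linearity:
\begin{equation}\label{Ead}
[p,v]=(p-p^*)\cdot v\qquad\text{for all }p\in C=R[s^2].
\end{equation}
Thus the center consists of the polynomials in $R[s]$ that are both even
and symmetric. By Lemma \ref{Lrefl}, it equals $R$.
\end{proof}

For example, $s=s^2-(s^2-s)$ and $2s^3=s^4+s^2-(s^2-s)^2$. So for
$z=a\Omega+b$ the center is generated by
\[ \tau=\sigma+\frac a2(\Omega^2+\Omega)+b\Omega. \]
Up to an additive constant, this is twice the element $t_z$ displayed at
the end of \cite[\S2]{TK}.

\section{Derivations and commutator quotient}\label{S3}

\subsection{Derivations}
We keep the notation $R=k[\tau]$. Linearizing the relation $[x,y]=z$ leads
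to the map
\[ \partial:M\to C,\qquad
\partial w=[w_1,y]+[x,w_2]=\langle w,v\rangle+\langle v,w\rangle. \]
Each $P\in R[s]$ is uniquely $P_0+sP_1$ with $P_0,P_1\in R[s^2]=C$. Put
$\pi(P):=P_1$.

\begin{lemma}\label{Ld}
For all $P\in R[s]$, we have
$\partial(P\cdot v)=\pi\bigl((P+P^*)(\tau+F)\bigr)$.
\end{lemma}

\begin{proof}
In $R[s]$, the elements $z$ and $\sigma=\tau-q$ are even, and
$\sigma+sz=\tau+F$. Since $P\cdot v=P_0v+P_1Sv$, we obtain
\[ \langle P\cdot v,v\rangle=P_0z+P_1\sigma
=\pi\bigl((P_0+sP_1)(\sigma+sz)\bigr)=\pi\bigl(P(\tau+F)\bigr). \]
It remains to see that
$\langle v,P\cdot v\rangle=\langle P^*\cdot v,v\rangle$. The element
$\Omega$ commutes with the entries of $P(S)$, so by \eqref{ES} the
operator $\ad\Omega$ acts on $M\cong R[s]$ as multiplication by $2s-1$.
This operator is skew for the pairing, since
\[ \langle[\Omega,u],w\rangle+\langle u,[\Omega,w]\rangle
=[\Omega,\langle u,w\rangle]=0. \]
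This proves the required identity for $P=(2s-1)^n$, and hence for all $P$
by $R$-linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(2)]
Let $\delta$ be a derivation of $H$. Its restriction to $\g$ is a
$1$-cocycle with values in a finite-dimensional submodule of $H$. By
Whitehead's lemma, we may subtract an inner derivation and assume that
$\delta(\g)=0$. Then $\delta$ is a map of $\g$-modules, so
$\delta v=P\cdot v$ for some $P\in R[s]$.

By Lemma \ref{Lrefl}, there is an even $p$ such that $P-p$ is symmetric.
Subtracting $\frac12\ad p$ from $\delta$ keeps $\delta(\g)=0$, and by
\eqref{Ead} it replaces $P$ by $(P-p)+\frac12(p+p^*)$. So we may assume
that $P$ is symmetric. Applying $\delta$ to $[x,y]=z$ now gives
\[ 0=\partial(P\cdot v)=2\pi\bigl(P(\tau+F)\bigr). \]
Thus the symmetric polynomial $P(\tau+F)$ is also even, and Lemma
\ref{Lrefl} yields
\[ P(\tau+F)\in R. \]

If $z\neq0$, then $\tau+F$ has positive degree in $s$, because its odd
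part is $sz$. As $R$ is a domain, $P=0$, and so $\delta=0$.

If $z=0$, then $F=0$, so $P\in R$ and $\delta=PE$. Finally, suppose that
$rE=\ad p$ with $r\in R$ and $p\in H$. Then $p\in C$, and $r=p-p^*$ by
\eqref{Ead}. Setting $s=\frac12$ gives $r=0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{TK}, the proof for $z\neq0$ (Proposition
3.2 there) ends by deducing from $\sum_j\beta_jf_j=0$ that all the scalars
$\beta_j$ vanish. The polynomial $f_j$ is read off from $[\Delta^j,x]$, so
$f_0=0$, and $\beta_0$ needs a further argument. This is the case of a
derivation whose leading term is a multiple of $\tau^nE$. The proof above
includes it.
\end{remark}

\subsection{Commutator quotient}
Theorem \ref{T}(2) came from the kernel of $\partial$. Its cokernel gives
the following statement, which strengthens \cite[Theorem 3.1]{TK}. For
finite $W$-algebras, the corresponding flatness over the center is due to
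Etingof and Schedler \cite{ES}, and the two settings are related by
\cite{LT}.

\begin{prop}\label{Pcomm}
Let $z\neq0$ have degree $m$ in $\Omega$. Then $H/[H,H]$ is a free module
over the center, with basis $\Omega^i$, $0\leq i<m$.
\end{prop}

\begin{proof}
The identity $[ab,c]=[a,bc]+[b,ca]$ shows that $[H,H]=[\g,H]+[V,H]$. By
complete reducibility, $H=C\oplus[\g,H]$, and the projection of $[V,H]$ to
$C$ is the image of $(V\otimes H)^{\g}$ under the commutator map. These
invariants are the tensors $x\otimes w_2-y\otimes w_1$ with $w\in M$, and
such a tensor maps to $\partial w$. Hence $H/[H,H]\cong C/\partial M$ as
$R$-modules.

By Lemma \ref{Ld}, $\partial M$ is spanned over $R$ by the elements
\[ c_n=\pi\bigl((s^2-s)^n(\tau+F)\bigr),\qquad n\geq0. \]
For $d\geq1$, the leading term of $\pi((s^2-s)^d)$ is $-d\,\Omega^{d-1}$.
Since $\pi(F)=z$, the polynomial $F$ has degree $m+1$ in $s^2-s$.
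Therefore $c_n\in R[\Omega]$ has degree $m+n$ in $\Omega$, with leading
coefficient in $k^\times$. So the $c_n$, together with the $\Omega^i$ for
$0\leq i<m$, form an $R$-basis of $C$.
\end{proof}

\end{document}
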